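\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\La}{{\rm La}}
\newcommand{\E}{{\rm E}}
\newcommand{\wcol}{{\rm wcol}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On families of subsets with a forbidden\\ sparse subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,H)$ be the largest size of a family of subsets of $[n]$
containing no copy of the poset $H$, and let $e(H)$ be the largest
number of consecutive levels that always avoid $H$. Bukh, and Griggs
and Lu, conjectured that $\La(n,H)\sim e(H)\nchn$. This is true for
trees and is now known to be false in general. We show that it holds up
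to a constant factor for all posets of bounded height whose cover
graphs lie in a class of bounded expansion. For posets of arbitrary
height with planar cover graphs we prove $\La(n,H)=O(e(H)^4)\nchn$, and
a polynomial bound holds whenever a fixed minor is excluded. None of
these bounds involves the number of elements of $H$, and all have
analogues for induced subposets. For subgraph-closed classes of cover
graphs, allowing one exceptional vertex, bounded expansion is exactly
the condition under which the leading coefficient is bounded in terms
of $e(H)$.
\end{abstract}

\section{Introduction and Results}

A \emph{copy} of a finite poset $H$ in a family $\F\subseteq 2^{[n]}$
is an injection $\phi\colon H\to\F$ such that $p\le q$ implies
$\phi(p)\subseteq\phi(q)$. The copy is \emph{induced} if the reverse
implication holds as well. Let $\La(n,H)$ and $\La^*(n,H)$ be the
largest sizes of a family with no copy of $H$ and with no induced copy
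of $H$, respectively. Put
\[
\pi(H)=\limsup_{n\to\infty}\frac{\La(n,H)}{\nchn},\qquad
\pi^*(H)=\limsup_{n\to\infty}\frac{\La^*(n,H)}{\nchn}.
\]
All lower bounds in this paper also hold for the lower limits.

Let $e(H)$ be the largest $k$ such that, for every $n$, no $k$
consecutive levels of $2^{[n]}$ contain a copy of $H$. Define $e^*(H)$
in the same way with induced copies. The middle levels show that
$\pi(H)\ge e(H)$ and $\pi^*(H)\ge e^*(H)$. We write $h(H)$ for the
number of elements in a longest chain of $H$, and $s(H)$ for the
largest size of an interval $[a,b]=\{p\in H: a\le p\le b\}$. Since $H$
has a copy in some $e(H)+1$ consecutive levels,
\begin{equation}\label{eq:basic}
\max\{h(H)-1,\ \log_2 s(H)\}\le e(H)\le e^*(H).
\end{equation}

The theorems of Sperner~\cite{sperner} and Erd\H os~\cite{erdos45} give
$\pi(H)=e(H)$ for chains. Griggs and Lu~\cite{gl} proved the same
equality for batons, for up-down trees and for the incidence posets of
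bipartite graphs. Bukh~\cite{bukh} proved it whenever the cover graph
(the undirected Hasse diagram) is a tree, and Boehnlein and
Jiang~\cite{bj} obtained the induced version. Lu~\cite{lu}, building on
work of Conlon~\cite{conlon}, added the posets of height two that have
a partite representation.

The papers \cite{bukh,gl} led to the conjecture that $\pi(H)=e(H)$ for
every $H$. Ellis, Ivan and Leader~\cite{eil} disproved it using linear
algebra over finite fields. Gerbner and Patk\'os found a counterexample
of height two (see the account in~\cite{tompkins}), and
Tompkins~\cite{tompkins} showed that the conjecture fails for the
four-element diamond. Thus a single cycle in the cover graph can
destroy the exact formula.

This leaves the broader question of Griggs and Lu: how does $\pi(H)$
depend on $H$? They recorded an example, due to Lu and to Jiang, showing
that the height alone gives no upper bound. It consists of a large
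antichain placed between a least and a greatest element. The known
general upper bounds all grow with $|H|$; see Table~\ref{tab}. For
induced copies, even the finiteness of $\pi^*(H)$ is a substantial
theorem of Methuku and P\'alv\"olgyi~\cite{mp}; see
also~\cite{lm,meroueh}.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|c|}
\hline
Poset $H$ of height $h$ & Bound & Reference\\
\hline
height two & $\pi(H)\le2$ & \cite{dk}\\
height two, partite representation & $\pi(H)=1$ & \cite{lu}\\
cover graph a tree & $\pi(H)=\pi^*(H)=h-1$ & \cite{bukh,bj}\\
arbitrary & $\pi(H)=O(h\log(2+|H|/h))$ & \cite{gmt}\\
arbitrary & $\pi^*(H)\le |H|^{c(h)}$ & \cite{tomon}\\
\hline
\end{tabular}
\caption{Earlier bounds for classes of posets}\label{tab}
\end{table}

We show that the size of $H$ is irrelevant as soon as its cover graph
is sparse. Sparsity is measured by the weak coloring numbers of
Kierstead and Yang~\cite{ky}. Given a linear order of the vertices of a
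graph $G$, a vertex $z$ is \emph{weakly $r$-reachable} from $v$ if $z$
is the least vertex of some path of length at most $r$ from $v$ to $z$.
The number $\wcol_r(G)$ is the least $w$ such that, for some order, at
most $w$ vertices (including $v$) are weakly $r$-reachable from each
vertex $v$.

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. Let $H$
be a poset of height $h\ge2$ with cover graph $G$, and let
$w=\wcol_{4h}(G)$. Then
\begin{align}
\pi(H)&\le C\,h\,(w+\log_2 s(H)),\label{eq:weak}\\
\pi^*(H)&\le C\,h\,w^2\,e^*(H).\label{eq:induced}
\end{align}
\end{theorem}

An \emph{$r$-shallow subdivision} of a graph is obtained by inserting
at most $r$ vertices into each edge. A class $\C$ of graphs has
\emph{bounded expansion} if, for each $r$, the graphs that have an
$r$-shallow subdivision inside a member of $\C$ have bounded average
degree. Examples are the planar graphs, the graphs of bounded degree,
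and every class excluding a minor or a topological minor;
see~\cite{sparsity}.

\begin{theorem}\label{t2}
Let $H$ be a poset of height $h\ge2$.
\begin{enumerate}
\item[(i)] If the cover graph of $H$ belongs to a class $\C$ of bounded
expansion, then
\[
\pi(H)=\Theta(e(H))=\Theta(\log s(H)),\qquad \pi^*(H)=\Theta(e^*(H)),
\]
where the implied constants depend only on $h$ and $\C$.
\item[(ii)] If the cover graph of $H$ is planar, then
\[
\pi(H)=O(h^4+h\log s(H))=O(e(H)^4),\qquad
\pi^*(H)=O(h^7e^*(H)),
\]
with absolute implied constants.
\item[(iii)] If the cover graph of $H$ has no $K_t$ minor, $t\ge4$,
then $\pi(H)=O_t(e(H)^t)$ and $\pi^*(H)=O_t(e^*(H)^{2t})$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item By part (i), among sparse posets of a given height, $\pi(H)$ is
large only when $H$ has a large interval. In this sense the example of
Lu and Jiang is the only obstruction.
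\item The term $h\log s(H)$ in part (ii) has the right order. Take a
chain $a_0<\dots<a_d$ and put an antichain of $r$ new elements between
each $a_{i-1}$ and $a_i$. The cover graph is planar, $h=2d+1$,
$s(H)=d(r+1)+1$ and $e(H)\ge d\log_2(r+2)$. For $r\ge2^{h^3}$ the upper
and lower bounds agree up to an absolute constant.
\item Since the diamond is a counterexample to the original conjecture,
part (i) cannot be improved to the equality $\pi(H)=e(H)$, even for
planar cover graphs and height three.
\end{enumerate}

The sparsity hypothesis cannot be relaxed. For a class $\C$ of graphs,
let $\mathcal P(\C)$ consist of the posets whose cover graph belongs to
$\C$ after at most one vertex is deleted. This allows us, for instance,
to adjoin a least element.

\begin{theorem}\label{t3}
For a class $\C$ of graphs closed under taking subgraphs, the following
are equivalent.
\begin{enumerate}
\item[(a)] $\C$ has bounded expansion.
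\item[(b)] There is a function $f$ with $\pi(H)\le f(e(H))$ for all
$H\in\mathcal P(\C)$.
\item[(c)] There is a function $f$ with $\pi^*(H)\le f(e^*(H))$ for all
$H\in\mathcal P(\C)$.
\end{enumerate}
\end{theorem}

The necessity of (a) is a short application of the construction of
Ellis, Ivan and Leader. The new content is its sufficiency.

Theorem~\ref{t1} is deduced from an embedding theorem that makes no
reference to cover graphs. Let $\Lab$ be a finite set of \emph{labels},
each given one of $m\ge1$ colors. An \emph{$(m,s)$-labeling} of $H$
assigns to every $p\in H$ two sets $U(p),D(p)\subseteq\Lab$ such that
\begin{itemize}
\item neither $U(p)$ nor $D(p)$ contains two labels of the same color;
\item $p\le q$ implies $U(p)\subseteq U(q)$ and $D(p)\supseteq D(q)$;
\item at most $s$ elements of $H$ receive the same pair $(U,D)$.
\end{itemize}
The labeling is \emph{faithful} if $U(p)\subseteq U(q)$ and
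$D(p)\supseteq D(q)$ together imply $p\le q$. There is no restriction
on the number of labels. This is a two-sided relative, for arbitrary
height, of the partite representations in \cite{conlon,lu}.

\begin{theorem}\label{t4}
If a poset $H$ of height $h$ has an $(m,s)$-labeling, then
\[
\pi(H)\le 10^7\,h\,(m+\log_2 s).
\]
If $H$ has a faithful $(m,1)$-labeling, then $\pi^*(H)\le 10^7\,hm$.
\end{theorem}

Our use of weak coloring numbers is inspired by Joret, Micek, Ossona de
Mendez and Wiechert~\cite{jmow}, who used them to bound the dimension
of a poset. The link between the Lubell function and shattered sets
appears in the work of Lu and Milans~\cite{lm}, and
M\'eroueh~\cite{meroueh} used pivots to make one set of coordinates
available at several heights of a family. Here we need a single
sequence of intervals that works for a positive proportion of all sets
of coordinates. It is obtained by a fourth moment argument.

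Section 2 contains three probabilistic lemmas. The theorems are proved
in Section 3, and Section 4 lists open problems. We have not tried to
optimize the constants.

\section{Lemmas}

The \emph{Lubell mass} of $\G\subseteq 2^R$ is
$\sum_{G\in\G}1/\binom{|R|}{|G|}$, the expected number of members of
$\G$ on a uniformly random maximal chain of $2^R$. A set
$W\subseteq R$ is \emph{shattered} by $\G$ if every subset of $W$
equals $G\cap W$ for some $G\in\G$.

\begin{lemma}\label{l1}
Let $\G\subseteq2^R$ have Lubell mass $\lambda>0$, and let
$1\le k\le|R|$. The proportion of $k$-subsets of $R$ that are not
shattered by $\G$ is at most $2k/\lambda$.
\end{lemma}
{\bf Proof:} Let $\theta$ be this proportion; we may assume $\theta>0$.
Complementing all members changes neither the mass nor the shattered
sets. So we may assume that the subfamily $\G_0$ of members of size at
most $|R|/2$ has mass at least $\lambda/2$.

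Apply the down-compressions of Alon~\cite{alon} and
Frankl~\cite{frankl} to $\G_0$: for an element $x$, replace each member
$G$ by $G\setminus\{x\}$ unless that set is already present. A
compression creates no new shattered set, and repeated compressions end
in a down-set, which shatters each of its own members. We obtain an
injection $G\mapsto G'$ on $\G_0$, where $G'\subseteq G$ and $G'$ is
shattered by $\G$. As $|G'|\le|G|\le|R|/2$, the weight of $G'$ is at
least that of $G$. Hence $\lambda/2\le\sum_i p_i$, where $p_i$ is the
proportion of $i$-subsets of $R$ shattered by $\G$.

The shattered sets form a down-set. The Bollob\'as--Thomason
inequality~\cite{bt} for down-sets states that $p_i\le p_k^{i/k}$ for
$i\ge k$. Therefore
\[
\frac\lambda2\le\sum_{i\ge0}(1-\theta)^{\lfloor i/k\rfloor}
=\frac k\theta .
\]
\hfill$\square$

The next lemma concerns a monotone test that ignores the coordinates
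being tested. It says that the test can rarely tell whether those
coordinates lie inside or outside a random set.

Let $\Omega\subseteq[n]$, and let $m\ge1$ and $J\ge2m$ be integers with
$|\Omega|\ge3J$ and $n-|\Omega|\ge J$. For $2m$-sets $W\subseteq[n]$
and sets $S\subseteq\Omega$, let $\rho(W,S)\in\{0,1\}$ be nondecreasing
in $S$ and depend only on $W$ and $S\setminus W$. Fix one of the
following two conventions:
\begin{center}
(in)\quad $Z\subseteq S$;\qquad\qquad
(out)\quad $Z\subseteq[n]\setminus\Omega$.
\end{center}
For $2m\le|S|\le J$, let $f(S)$ be the average of $\rho(X\cup Z,S)$
over disjoint $m$-sets $X,Z$, where $X\subseteq S$ and $Z$ obeys the
convention. Let $g(S)$ be the same average with
$X\subseteq\Omega\setminus S$.

\begin{lemma}\label{l2}
If $S_j$ is a uniformly random $j$-subset of $\Omega$, then under
either convention
\[
\sum_{j=2m}^{J}\E\bigl[(f(S_j)-g(S_j))^4\bigr]\le42m.
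\]
\end{lemma}
{\bf Proof:} Fix $j$, and write $S=S_j$ and $N=\lfloor j/2m\rfloor$.
Given $S$, choose uniformly at random pairwise disjoint $m$-sets
$X_i,X_i',Z_i$ for $1\le i\le N$, where $X_i\subseteq S$,
$X_i'\subseteq\Omega\setminus S$, and $Z_i$ obeys the convention. Put
\[
\Delta_i=\rho(X_i\cup Z_i,S)-\rho(X_i'\cup Z_i,S).
\]
Then $\E(\Delta_i\mid S)=f(S)-g(S)$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\bigl[(f(S)-g(S))^4\bigr]\le
\frac1{N^4}\sum_{a,b,c,d}\E(\Delta_a\Delta_b\Delta_c\Delta_d).
\end{equation}

All the sets $X_i\cup Z_i$ and $X_i'\cup Z_i$ have the same marginal
distribution, and it does not depend on $j$. Let $P_\ell$ be the
probability that $\rho(W,R)=1$ when $W$ has this distribution and $R$
is a uniformly random $\ell$-subset of $\Omega\setminus W$. Put
$P_\ell=0$ for $\ell<0$. The sequence $P_\ell$ is nondecreasing and
lies in $[0,1]$. Thus the numbers $\delta_j=P_{j+m}-P_{j-3m}$ satisfy
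$\sum_{j=2m}^J\delta_j\le4m$.

Consider a term of (\ref{eq:jensen}) in which some index, say $a$,
occurs exactly once. Replace $S$ by $S'=(S\setminus X_a)\cup X_a'$ and
interchange the names $X_a$ and $X_a'$. This preserves the joint
distribution. The term involves at most eight sets $W$ of the form
$X_i\cup Z_i$ or $X_i'\cup Z_i$. If $\rho(W,S)=\rho(W,S')$ for all of
them, then the operation changes the sign of
$\Delta_a\Delta_b\Delta_c\Delta_d$.

Let $W$ be one of these sets. By symmetry, conditionally on $W$, each
of $(S\cap S')\setminus W$ and $(S\cup S')\setminus W$ is a uniformly
random subset of $\Omega\setminus W$ of a fixed size. The first size is
at least $j-3m$ and the second is at most $j+m$. By monotonicity,
\[
\Pr\bigl(\rho(W,S)\ne\rho(W,S')\bigr)
\le\E\rho(W,S\cup S')-\E\rho(W,S\cap S')\le\delta_j.
\]
Averaging the product with its image under the operation, we obtain
$|\E(\Delta_a\Delta_b\Delta_c\Delta_d)|\le8\delta_j$.

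At most $3N^2$ terms have no index occurring exactly once, and each is
at most $1$. So the right side of (\ref{eq:jensen}) is at most
$8\delta_j+3/N^2$. Summing over $j$ gives at most
\[
32m+6m\sum_{N\ge1}N^{-2}\le42m.
\]
\hfill$\square$

Now fix a family $\F\subseteq2^{[n]}$ and positive integers $m$ and
$s$. For $V\subseteq B\subseteq[n]$, say that the pair $(V,B)$
\emph{serves} a set $W\subseteq[n]$ if, for every $T\subseteq W$, there
are at least $s$ members $F\in\F$ with
\begin{equation}\label{eq:serve}
F\cap W=T,\qquad
V\setminus W\subseteq F\setminus W\subseteq B\setminus W.
\end{equation}
This property depends only on $W$, $V\setminus W$ and $B\setminus W$.
It persists when $V$ shrinks or $B$ grows.

We consider the probability that $(V,B)$ serves $X^-\cup X^+$, where
$X^-$ and $X^+$ are uniformly random disjoint $m$-sets placed in one of
three ways:
\begin{center}
\begin{tabular}{c|c|c}
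probability & $X^-$ lies in & $X^+$ lies in\\ \hline
$\sigma_0(V,B)$ & $B\setminus V$ & $B\setminus V$\\
$\sigma_1(V,B)$ & $B\setminus V$ & $[n]\setminus B$\\
$\sigma_2(V,B)$ & $V$ & $[n]\setminus B$
\end{tabular}
\end{center}
Lemma~\ref{l1} controls $\sigma_0$, whereas the embedding requires
$\sigma_2$. Lemma~\ref{l2} lets us pass from one to the other.

\begin{lemma}\label{l3}
Let $m,s,t$ be positive integers, put $k=2m+\lceil\log_2s\rceil$, and
let $n$ be sufficiently large. Suppose that every member of $\F$ has
size within $n^{2/3}$ of $n/2$, and that $\F$ has Lubell mass at least
$10^6tk$. Then there are members
$Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_t$ of $\F$ with
$\sigma_2(Y_{i-1},Y_i)\ge\frac12$ for $1\le i\le t$.
\end{lemma}
{\bf Proof:} For members $V\subsetneq B$ of $\F$, let $\lambda(V,B)$ be
the Lubell mass of
\[
\G(V,B)=\{F\setminus V: F\in\F,\ V\subseteq F\subseteq B\}
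\]
in $2^{B\setminus V}$. Call the pair \emph{light} if
$\lambda(V,B)\le8k$, and \emph{heavy} otherwise. A heavy pair has
$|B\setminus V|\ge8k$. Call a pair \emph{good} if it is heavy and
\[
|\sigma_0(V,B)-\sigma_1(V,B)|\le\tfrac18,\qquad
|\sigma_1(V,B)-\sigma_2(V,B)|\le\tfrac18 .
\]
All other pairs are \emph{bad}.

For a heavy pair, Lemma~\ref{l1} shows that at least three quarters of
the $k$-subsets of $B\setminus V$ are shattered by $\G(V,B)$. Every
$2m$-subset of such a set is served by $(V,B)$, because
$2^{k-2m}\ge s$. Hence $\sigma_0\ge\frac34$ for heavy pairs, and
$\sigma_2\ge\frac12$ for good pairs.

Take a uniformly random maximal chain of $2^{[n]}$. Let $N$ be the
number of members of $\F$ on it, and let $b$ be the number of bad pairs
among them. We bound $\E(b)$ in three steps, writing
$J=\lfloor2n^{2/3}\rfloor$.

First, condition on the chain passing through a member $V$. If there is
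a member $B$ on the chain with $(V,B)$ light, condition also on the last
such $B$. Being the last depends only on the part of the chain from $B$
upward, so the part between $V$ and $B$ is still uniform. Its expected
number of members is $\lambda(V,B)\le8k$. Thus the expected number of
light pairs on the chain is at most $8k\,\E(N)$.

Second, condition again on the chain passing through a member $V$. Apply
Lemma~\ref{l2} with $\Omega=[n]\setminus V$ and convention (in), where
$\rho(W,S)=1$ means that $(V,V\cup S)$ serves $W$. Here
$f(S)=\sigma_0(V,V\cup S)$ and $g(S)=\sigma_1(V,V\cup S)$. By Markov's
inequality, the expected number of members $B$ on the chain with $(V,B)$
heavy and $|\sigma_0-\sigma_1|>\frac18$ is at most $42\cdot8^4m$.

Third, condition on the chain passing through a member $B$. Apply
Lemma~\ref{l2} with $\Omega=B$ and convention (out), where
$\rho(W,S)=1$ means that $(B\setminus S,B)$ serves $W$. Now
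$f(S)=\sigma_1(B\setminus S,B)$ and $g(S)=\sigma_2(B\setminus S,B)$. So
the expected number of members $V$ on the chain with $(V,B)$ heavy and
$|\sigma_1-\sigma_2|>\frac18$ is at most $42\cdot8^4m$.

Altogether $\E(b)\le K\,\E(N)$, where
\[
K=8k+84\cdot8^4m\le172040\,k.
\]
By Tur\'an's theorem, a graph with $N$ vertices and $b$ edges has an
independent set of size at least $N^2/(N+2b)$; we read this fraction as
$0$ when $N=0$. The Cauchy--Schwarz inequality gives
\[
\E\left(\frac{N^2}{N+2b}\right)\ge\frac{\E(N)^2}{\E(N)+2\E(b)}
\ge\frac{\E(N)}{1+2K}\ge\frac{10^6tk}{344081\,k}\ge t+1.
\]
Some chain therefore contains $t+1$ members of $\F$, all of whose pairs
are good.
\hfill$\square$

\section{Proofs of theorems}

\noindent{\bf Proof of Theorem~\ref{t4}:} Fix an $(m,s)$-labeling of
$H$ with label set $\Lab$. Let $n$ be sufficiently large, and let
$\F\subseteq2^{[n]}$ satisfy
\[
|\F|\ge10^7h(m+\log_2s)\nchn .
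\]
By Chernoff's inequality, only $o\bigl(\nchn\bigr)$ sets have size
farther than $n^{2/3}$ from $n/2$; remove them from $\F$. The remaining
Lubell mass is at least $9\cdot10^6h(m+\log_2s)\ge10^6\cdot3hk$, where
$k=2m+\lceil\log_2s\rceil$. Lemma~\ref{l3} with $t=3h$ gives a chain
$Y_0\subsetneq\dots\subsetneq Y_{3h}$. We call the pairs
$(Y_{i-1},Y_i)$ its \emph{windows}.

Choose uniformly random $m$-sets $X^-\subseteq Y_0$ and
$X^+\subseteq[n]\setminus Y_{3h}$. Since
$|Y_{3h}\setminus Y_0|\le2n^{2/3}$, their joint distribution is within
$o(1)$, in total variation, of the one defining
$\sigma_2(Y_{i-1},Y_i)$. So each window serves $X^-\cup X^+$ with
probability at least $4/9$. The expected number of windows that serve
it is at least $4h/3$, and hence at least $h$ windows do so with
probability at least $1/9$. By the pigeonhole principle there are fixed
indices $i_1<\dots<i_h$ such that these $h$ windows all serve
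$X^-\cup X^+$ with probability at least $2^{-3h}/9$.

Call a $2m$-tuple in $Y_0^m\times([n]\setminus Y_{3h})^m$
\emph{admissible} if its entries are distinct and form a set served by
these $h$ windows. The proportion of admissible tuples is bounded away
from zero as $n\to\infty$. Erd\H os~\cite{erdos64} proved that a subset
of fixed positive density in a product of a fixed number of
sufficiently large sets contains a product of sets of any prescribed
size. Thus there are sets
\[
A_1^-,\dots,A_m^-\subseteq Y_0,\qquad
A_1^+,\dots,A_m^+\subseteq[n]\setminus Y_{3h},
\]
each of size $|\Lab|+1$, such that every tuple in their product is
admissible. These $2m$ sets are pairwise disjoint, since admissible
tuples have distinct entries. Choose injections $x^-$ and $x^+$ on
$\Lab$ that send each label of color $c$ into $A_c^-$ and $A_c^+$,
respectively.

For $p\in H$, let $r(p)\in\{1,\dots,h\}$ be the number of elements in a
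longest chain with top $p$. The colors in $D(p)$ are distinct, as are
those in $U(p)$. Hence $x^-(D(p))\cup x^+(U(p))$ is contained in the
set $W$ of entries of some admissible tuple. Apply (\ref{eq:serve}) to
the window with index $i=i_{r(p)}$ and to
\[
T=\bigl((W\cap Y_0)\setminus x^-(D(p))\bigr)\cup x^+(U(p)).
\]
We get at least $s$ members of $\F$ of the form
\begin{equation}\label{eq:form}
\bigl(Y_0\setminus x^-(D(p))\bigr)\ \cup\ Z\ \cup\ x^+(U(p)),
\qquad Y_{i-1}\setminus Y_0\subseteq Z\subseteq Y_i\setminus Y_0.
\end{equation}
Call them the candidates for $p$. The three parts in (\ref{eq:form})
lie in $Y_0$, in $Y_{3h}\setminus Y_0$ and in $[n]\setminus Y_{3h}$,
respectively. So a candidate for $p$ determines the pair
$(U(p),D(p))$. At most $s$ elements share this pair, and we can
greedily choose distinct candidates $\phi(p)$ for all $p\in H$.

If $p<q$, then $r(p)<r(q)$, $U(p)\subseteq U(q)$ and
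$D(p)\supseteq D(q)$. Each of the three parts of $\phi(p)$ is then
contained in the corresponding part of $\phi(q)$, so $\phi$ is a copy
of $H$. Conversely, $\phi(p)\subseteq\phi(q)$ implies
$U(p)\subseteq U(q)$ and $D(p)\supseteq D(q)$. If the labeling is
faithful, the copy is therefore induced.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{t1}:} Fix a linear order $\prec$ on
the elements of $H$ that attains $w=\wcol_{4h}(G)$. It need have no
relation to the partial order $\le$. Color the elements greedily along
$\prec$ with $w$ colors, so that the color $c(v)$ differs from that of
every other vertex weakly $4h$-reachable from $v$. Every walk contains
a path with the same ends, so this coloring has the following property.
\begin{quote}
$(\ast)$ If $c(z)=c(z')$, and $z$ and $z'$ are joined in $G$ by a walk
of length at most $4h$ whose $\prec$-least vertex is $z$ or $z'$, then
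$z=z'$.
\end{quote}

For $p\in H$, let $\alpha(p)$ be the $\prec$-least element of
$\{v:v\le p\}$, and let $\beta(p)$ be the $\prec$-least element of
$\{v:v\ge p\}$. Take the elements of $H$, colored by $c$, as labels,
and define
\[
U(q)=\{\beta(p):p\le q\},\qquad D(q)=\{\alpha(p):p\ge q\}.
\]
Clearly $U$ is increasing and $D$ is decreasing.

Let $z=\alpha(p)\in D(q)$, with $p\ge q$. Walk up from $q$ to $p$ and
then down to $z$ along cover relations. This walk has length at most
$2h$. All its vertices are below or equal to $p$, so $z$ is its
$\prec$-least vertex. Joining two such walks at $q$ and using $(\ast)$,
we see that distinct members of $D(q)$ have distinct colors. The same
holds for $U(q)$, by duality.

If $p\ge q$, then $\alpha(p)\preceq\alpha(q)$. Hence $\alpha(q)$ is the
$\prec$-greatest member of $D(q)$. Likewise $\beta(q)$ is the
$\prec$-greatest member of $U(q)$. The pair $(U(q),D(q))$ thus
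determines the interval $[\alpha(q),\beta(q)]$, which contains $q$. At
most $s(H)$ elements can receive the same pair. We have constructed a
$(w,s(H))$-labeling, and Theorem~\ref{t4} gives (\ref{eq:weak}).

To prove (\ref{eq:induced}), we add labels that make the labeling
faithful. Write $e^*=e^*(H)$, and note that $e^*\ge1$. Fix an induced
copy $\psi$ of $H$ in $e^*+1$ consecutive levels of some Boolean
lattice, whose ground set we regard as linearly ordered. Thus
\begin{equation}\label{eq:gap}
|\psi(v)\setminus\psi(u)|\le e^*\qquad\mbox{whenever }u\le v.
\end{equation}

Introduce a new label $(i,j,t)$, with a new color of its own, for all
colors $i,j\in[w]$ and all $t\in[2e^*]$. Say that $p\in H$
\emph{generates} $(i,j,t)$ if $c(\beta(p))=j$ and there is an
$a\in D(p)$ with $c(a)=i$ such that the $t$-th smallest element of
$\psi(\beta(p))\setminus\psi(a)$ exists and belongs to $\psi(p)$. Let
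$U'(q)$ consist of $U(q)$ and all the new labels generated by elements
$p\le q$. Then $U'$ is increasing, and the total number of colors is
\[
m=w+2e^*w^2\le3e^*w^2.
\]

We claim that $(U',D)$ is faithful. Suppose instead that
$U'(p)\subseteq U'(q)$ and $D(p)\supseteq D(q)$, but $p\not\le q$.
Since $\psi$ is induced, there is an $x\in\psi(p)\setminus\psi(q)$. Put
\[
b=\beta(p)\in U(p)\subseteq U(q),\qquad
a=\alpha(q)\in D(q)\subseteq D(p).
\]
As $p\le b$ and $a\le q$, we have $x\in\psi(b)\setminus\psi(a)$. Since
$b\in U(q)$, some element $u$ satisfies both $u\le b$ and $u\le q$.
Therefore
\[
\psi(b)\setminus\psi(a)\subseteq
\bigl(\psi(b)\setminus\psi(u)\bigr)\cup
\bigl(\psi(q)\setminus\psi(a)\bigr).
\]
By (\ref{eq:gap}), $x$ is the $t$-th smallest element of
$\psi(b)\setminus\psi(a)$ for some $t\le2e^*$. So $p$ generates the
label $(c(a),c(b),t)$.

This label lies in $U'(p)\subseteq U'(q)$. It is therefore generated by
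some $p'\le q$, by means of some $a'\in D(p')$ with $c(a')=c(a)$. Both
$\beta(p')$ and $b$ belong to $U(q)$ and have the same color, so
$\beta(p')=b$.

There is a walk of length at most $2h$ from $a'$ to $p'$ whose
$\prec$-least vertex is $a'$. Continue it from $p'$ up to $q$ and then
down to $a$. The added part has length at most $2h$ and consists of
elements below or equal to $q$, so its $\prec$-least vertex is $a$. By
$(\ast)$, we have $a'=a$.

The definition of generation now says that $x\in\psi(p')$. But
$\psi(p')\subseteq\psi(q)$, which contradicts the choice of $x$. This
proves the claim. In particular, distinct elements receive distinct
pairs, so $(U',D)$ is a faithful $(m,1)$-labeling. Theorem~\ref{t4}
gives (\ref{eq:induced}), and we may take $C=3\cdot10^7$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{t2}:} Zhu~\cite{zhu} proved that a
class has bounded expansion if and only if $\wcol_r$ is bounded on it
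for every $r$. In part (i), then, $w$ is bounded in terms of $h$ and
$\C$. Since $\log_2s(H)\ge1$, Theorem~\ref{t1} and (\ref{eq:basic})
give
\[
\log_2s(H)\le e(H)\le\pi(H)=O(\log s(H)),\qquad
e^*(H)\le\pi^*(H)=O(e^*(H)).
\]

Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and
Siebertz~\cite{hoqrs} proved that $\wcol_r(G)=O(r^3)$ for planar $G$,
and that $\wcol_r(G)=O_t(r^{t-1})$ for $G$ with no $K_t$ minor,
$t\ge4$. Substituting these bounds in Theorem~\ref{t1} and using
(\ref{eq:basic}) gives (ii) and (iii).
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{t3}:} Suppose that $\C$ has bounded
expansion, and let $H\in\mathcal P(\C)$. If $H$ is an antichain, then
$\pi(H)=\pi^*(H)=0$ by Dilworth's theorem. Otherwise, place the
exceptional vertex first in the order. This increases each weak
coloring number by at most one, so $w$ is bounded in terms of $h(H)$
and $\C$. Now (b) and (c) follow from Theorem~\ref{t1} and
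(\ref{eq:basic}).

Suppose next that $\C$ does not have bounded expansion. For some $r$,
it contains $r$-shallow subdivisions of graphs of arbitrarily large
average degree. Dvo\v r\'ak~\cite{dvorak} proved that, for every $c$, a
graph of sufficiently large average degree contains as a subgraph the
graph obtained by inserting one vertex into each edge of some graph of
chromatic number at least $c$. Hence there are graphs $\Gamma$ of
arbitrarily large chromatic number for which $\C$ contains a
subdivision with between $1$ and $2r+1$ new vertices on each edge.

Turn such a subdivision into a poset as follows. For each subdivided
edge $u,p_1,\dots,p_j,v$, declare $u<p_1<\dots<p_j$ and $v<p_j$. Then
adjoin a least element $0$. The resulting poset $H$ belongs to
$\mathcal P(\C)$. The map $q\mapsto\{p:0<p\le q\}$ is an induced copy
of $H$ whose sets have size at most $2r+3$. Thus
$e(H)\le e^*(H)\le2r+3$.

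It remains to show that $\pi(H)$, and hence $\pi^*(H)$, is unbounded.
We use the construction of \cite{eil}. Fix $L$, put
$k=\lfloor n/2\rfloor$, and give each element of $[n]$ an independent
uniformly random vector in $\mathbb F_2^{\,k+L+1}$. Let $\F$ consist of
the sets of sizes $k,\dots,k+L$ whose vectors are linearly independent.
A given set of one of these sizes fails with probability at most
$\sum_{i<k+L}2^{i-k-L-1}<\frac12$. For some choice of the vectors,
therefore,
\[
|\F|\ge\left(\frac{L+1}2-o(1)\right)\nchn .
\]

Suppose that $\phi$ is a copy of $H$ in $\F$. Color each vertex $u$ of
$\Gamma$ by the span of the vectors of $\phi(u)$. This subspace
contains the span of $\phi(0)$, which has codimension at most $L+1$. So
at most $2^{(L+1)^2}$ colors occur. If $u$ and $v$ are adjacent in
$\Gamma$, then $\phi(u)$ and $\phi(v)$ are different subsets of a
common linearly independent set, and their spans differ. Thus
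$\chi(\Gamma)\le2^{(L+1)^2}$. When $\Gamma$ has larger chromatic
number, $\F$ has no copy of $H$, and $\pi(H)\ge(L+1)/2$. Since $L$ is
arbitrary, both (b) and (c) fail.
\hfill$\square$

\section{Further research}

Our constants depend on the height. Is there an absolute constant $C$
such that $\pi(H)\le Ce(H)$ for every poset with a planar cover graph?
We do not know the answer even for cover graphs of bounded treewidth.

One may also ask whether the original conjecture becomes asymptotically
correct in the setting of Theorem~\ref{t2}(i). For a fixed height and a
fixed class of bounded expansion, does $\pi(H)/e(H)$ tend to $1$ as
$e(H)\to\infty$? In height three, is $\pi(H)-e(H)$ bounded on each such
class?

The methods here determine orders of magnitude, and give no new
information about small individual posets. In particular, they do not
determine $\pi$ for the diamond or for the crowns with six and ten
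elements, which were among the cases left open by Griggs and Lu.

\begin{thebibliography}{99}
\bibitem{alon} N. Alon, On the density of sets of vectors,
{\it Discrete Math.} {\bf 46} (1983), 199--202.

\bibitem{bj} E. Boehnlein and T. Jiang, Set families with a forbidden
induced subposet, {\it Combin. Probab. Comput.} {\bf 21} (2012),
496--511.

\bibitem{bt} B. Bollob\'as and A. Thomason, Threshold functions,
{\it Combinatorica} {\bf 7} (1987), 35--38.

\bibitem{bukh} B. Bukh, Set families with a forbidden subposet,
{\it Electron. J. Combin.} {\bf 16} (2009), R142.

\bibitem{conlon} D. Conlon, An extremal theorem in the hypercube,
{\it Electron. J. Combin.} {\bf 17} (2010), R111.

\bibitem{dk} A. De Bonis and G. O. H. Katona, Largest families without
an $r$-fork, {\it Order} {\bf 24} (2007), 181--191.

\bibitem{dvorak} Z. Dvo\v r\'ak, On forbidden subdivision
characterizations of graph classes, {\it European J. Combin.} {\bf 29}
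(2008), 1321--1332.

\bibitem{eil} D. Ellis, M.-R. Ivan and I. Leader, Tur\'an densities for
daisies and hypercubes, arXiv:2401.16289 (2024).

\bibitem{erdos45} P. Erd\H os, On a lemma of Littlewood and Offord,
{\it Bull. Amer. Math. Soc.} {\bf 51} (1945), 898--902.

\bibitem{erdos64} P. Erd\H os, On extremal problems of graphs and
generalized graphs, {\it Israel J. Math.} {\bf 2} (1964), 183--190.

\bibitem{frankl} P. Frankl, On the trace of finite sets,
{\it J. Combin. Theory Ser. A} {\bf 34} (1983), 41--45.

\bibitem{gl} J. R. Griggs and L. Lu, On families of subsets with a
forbidden subposet, {\it Combin. Probab. Comput.} {\bf 18} (2009),
731--748.

\bibitem{gmt} D. Gr\'osz, A. Methuku and C. Tompkins, An improvement of
the general bound on the largest family of subsets avoiding a subposet,
{\it Order} {\bf 34} (2017), 113--125.

\bibitem{hoqrs} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz,
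R. Rabinovich and S. Siebertz, On the generalised colouring numbers of
graphs that exclude a fixed minor, {\it European J. Combin.} {\bf 66}
(2017), 129--144.

\bibitem{jmow} G. Joret, P. Micek, P. Ossona de Mendez and V. Wiechert,
Nowhere dense graph classes and dimension, {\it Combinatorica} {\bf 39}
(2019), 1055--1079.

\bibitem{ky} H. A. Kierstead and D. Yang, Orderings on graphs and game
coloring number, {\it Order} {\bf 20} (2003), 255--264.

\bibitem{lu} L. Lu, On crown-free families of subsets,
{\it J. Combin. Theory Ser. A} {\bf 126} (2014), 216--231.

\bibitem{lm} L. Lu and K. G. Milans, Set families with forbidden
subposets, {\it J. Combin. Theory Ser. A} {\bf 136} (2015), 126--142.

\bibitem{meroueh} A. M\'eroueh, Lubell mass and induced partially
ordered sets, preprint (2015).

\bibitem{mp} A. Methuku and D. P\'alv\"olgyi, Forbidden hypermatrices
imply general bounds on induced forbidden subposet problems,
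{\it Combin. Probab. Comput.} {\bf 26} (2017), 593--602.

\bibitem{sparsity} J. Ne\v set\v ril and P. Ossona de Mendez,
{\it Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

\bibitem{sperner} E. Sperner, Ein Satz \"uber Untermengen einer
endlichen Menge, {\it Math. Z.} {\bf 27} (1928), 544--548.

\bibitem{tomon} I. Tomon, Forbidden induced subposets of given height,
{\it J. Combin. Theory Ser. A} {\bf 161} (2019), 537--562.

\bibitem{tompkins} C. Tompkins, An improved lower bound for
diamond-free families, arXiv:2607.09497 (2026).

\bibitem{zhu} X. Zhu, Colouring graphs with bounded generalized
colouring number, {\it Discrete Math.} {\bf 309} (2009), 5562--5568.
\end{thebibliography}
\end{document}
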